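\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{prob}{Problem}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\om}{\omega}
\newcommand{\ve}{\varepsilon}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\SU}{{\rm SU}}
\newcommand{\diag}{{\rm diag}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newenvironment{pf}{\par\noindent{\it Proof.}}{~$\blacktriangle$\par\medskip}

\begin{document}

\begin{center}
{\LARGE\bf Principal minors and element orders\\[1mm]
in covers for ${\rm L}_n(q)$ and ${\rm U}_n(q)$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $L$ be ${\rm PSL}_n(q)$ or ${\rm PSU}_n(q)$, where $n\ge5$, or $n=4$ and
$q$ is prime or even. Zavarnitsine proved that extending $L$ by a nonzero
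module in the defining characteristic always creates a new element order. We
give a short proof of this theorem. The analysis of weights is replaced by a
computation of the leading principal minors of two explicit matrices, and the
inductive construction of partitions by the formulas $n=(n-1)+1$ and
$2k=k+(k-1)+1$.
\end{abstract}

\section{Introduction}

A {\it cover} for a finite group $L$ is a finite group that maps onto $L$, and
the {\it spectrum} $\om(L)$ is the set of element orders of $L$. Problem 14.60
of the Kourovka notebook \cite{k} can be put as follows.

\begin{prob}\label{prob}
Does every proper cover for the simple group ${\rm L}_n(q)$, $n\ge3$, have a
larger spectrum than ${\rm L}_n(q)$?
\end{prob}

Zavarnitsine \cite{z} reduced this question to split extensions by modules in
the defining characteristic. He then answered it affirmatively, except for
$n=4$ with $q$ odd and composite, by means of the next theorem. Here
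${\rm L}_n^+(q)={\rm PSL}_n(q)$ and ${\rm L}_n^-(q)={\rm PSU}_n(q)$.

\begin{thm}[Zavarnitsine]\label{main}
Let $q$ be a power of a prime $p$ and let $L={\rm L}_n^\ve(q)$, where
$\ve\in\{+,-\}$ and $n\ge4$. If $n=4$, assume that $q$ is prime or even. Then
$\om(W\rtimes L)\ne\om(L)$ for every nonzero $L$-module $W$ over a field of
characteristic $p$.
\end{thm}

The remaining groups with $n=4$ were later settled by Grechkoseeva and
Skresanov \cite{gs}. Our purpose is to give a simpler proof of
Theorem~\ref{main}.

We keep the strategy of \cite{z}, which is to build from primitive divisors a
semisimple element $g$ that has a nonzero fixed vector and satisfies
$p|g|\notin\om(L)$. In \cite{z}, the fixed vector comes from Steinberg's tensor
product theorem and a result of \cite{sz} on the weights of $p$-restricted
modules. The element comes from a lemma on partitions, whose proof needs primes
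in short intervals and a verification for $n\le112$. The condition on $p|g|$
comes from the structure of centralizers of semisimple elements. We use none of
these tools. Beyond textbook facts, we quote only Zsigmondy's theorem and
Steinberg's restriction theorem.

For $n\ge5$, our element has diagonal blocks of sizes $n-1$, $1$ if $n$ is odd,
and $n/2$, $n/2-1$, $1$ if $n$ is even. It does not depend on $W$, a property
obtained in \cite{z} for $q>3$. It fails to exist only in ${\rm U}_6(2)$,
${\rm U}_6(3)$, and ${\rm U}_8(2)$. We treat these three groups together with
${\rm L}_4^\ve(2^m)$, using elements that need not be semisimple.

The central step is Lemma~\ref{key}. Its statement is due to Suprunenko and
Zalesskii \cite{sz}; see also \cite[Lemma 3.1(a)]{g}. We prove it in a few lines
by translating a torus into the set of matrices whose leading principal minors
all equal $1$. We have not met this proof in the literature, although
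prescribing the leading minors of a single matrix is familiar from Sourour's
factorization theorem \cite{so}. The idea of letting the centralizer of an
element act on its fixed space, and the alternative used in case $(c)$ of
Section~4, appear for other groups of Lie type in Grechkoseeva's paper
\cite[\S4]{g}, which refers in turn to \cite{vs}. Lemma~\ref{parts} for real
elements in odd dimension can be found in \cite[\S2]{za}.

\section{Preliminaries}

Throughout, $F$ is the algebraic closure of $\FF_p$, $Q=\ve q$,
$S=\SL_n^\ve(q)\le\SL_n(F)$, and $L=S/Z(S)$. Unitary groups are written in an
orthonormal basis. For $r$ coprime to $p$, let $e(r)$ be the multiplicative
order of $Q$ modulo $r$.

The map $\theta\mapsto\theta^Q$ permutes the eigenvalues of any element of $S$
and preserves their multiplicities. The {\it orbit} of $\theta$ under this map
has length $e(|\theta|)$. Conversely, if $\theta\in F^\times$ and
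$e(|\theta|)=k$, then the cyclic maximal torus of order $|Q^k-1|$ in
$\GL_k^\ve(q)$ contains an element with eigenvalues
\begin{equation}\label{orb}
\theta,\ \theta^Q,\ \ldots,\ \theta^{Q^{k-1}}.
\end{equation}

Let $k\ge2$. By Zsigmondy's theorem \cite{zs} (see \cite[Lemma 2]{gs} for this
form), there is a prime $r_k$ with $e(r_k)=k$, unless $(Q,k)$ is $(2,6)$ or
$(-2,3)$, or $k=2$ and $|Q+1|\in\{1,2,4,8,\ldots\}$. As in \cite{z}, we fill
most of the gaps with prime powers: put $r_6=9$ if $Q=2$, and $r_2=4$ if
$|Q+1|\in\{4,8,\ldots\}$. We still have $e(r_k)=k$, and now $r_k$ is undefined
only for
\begin{equation}\label{exc}
(Q,k)\in\{(-2,2),\ (-2,3),\ (-3,2)\}.
\end{equation}

\begin{lem}\label{gk}
If $r_k$ is defined, then $\SL_k^\ve(q)$ contains a semisimple element $g_k$ of
order $r_k$ whose eigenvalues, for even $k$, split into pairs with product $1$.
\end{lem}
\begin{pf}
The number $r_k$ divides $1+Q+\ldots+Q^{k-1}$ and, for even $k$, it divides
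$Q^{k/2}+1$. This follows from $e(r_k)=k$ if $r_k$ is prime, and is immediate
if $r_k$ is $4$ or $9$. So we may take the element with eigenvalues (\ref{orb}),
where $|\theta|=r_k$.
\end{pf}

Variants of the next lemma appear in \cite[Lemma 9]{mz} and \cite[\S2]{z}. We
prove it by counting eigenvalues.

\begin{lem}\label{count}
Let $c\ge1$ be a power of $p$. Let $d_1,\ldots,d_l$, $l\ge0$, be prime powers
coprime to $p$ such that the numbers $e(d_i)$ are greater than $1$ and pairwise
coprime. If $\om(L)$ contains a common multiple of $pc,d_1,\ldots,d_l$, then
$$n>c+e(d_1)+\ldots+e(d_l).$$
\end{lem}
\begin{pf}
Some $h\in S$ has order divisible by $pc,d_1,\ldots,d_l$. Since $h^c$ is not
semisimple, $h$ has a Jordan block of size greater than $c$. Let $\delta$ be its
eigenvalue. Each $d_i$ divides the order of some eigenvalue $\theta_i$, and then
$e(d_i)$ divides the length of the orbit of $\theta_i$. If several $\theta_i$
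share an orbit, its length is at least the product, and hence at least the sum,
of the corresponding $e(d_i)$. So the union $X$ of these orbits has at least
$\sum e(d_i)$ elements. If $\delta\notin X$, then $n>|X|+c$. If $\delta\in X$,
then $\delta$ and $\delta^Q$ are distinct members of $X$ of multiplicity greater
than $c$, and $n\ge|X|+2c$.
\end{pf}

We need one order that is not covered by this count.

\begin{lem}\label{thirty}
$30\notin\om({\rm U}_6(2))$.
\end{lem}
\begin{pf}
Let $h\in\SU_6(2)$ have order divisible by $10$. Then $h$ has a repeated
eigenvalue and an orbit of length $e(5)=4$. So its eigenvalues are
$\theta,\theta^{-2},\theta^4,\theta^{-8},\delta,\delta$, where $\delta^3=1$.
From $\det h=1$ we get $\theta^5=\delta^2$. Hence all eigenvalues of $h^5$ equal
$\delta^2$, and the image of $h^5$ in ${\rm U}_6(2)$ is a $2$-element.
\end{pf}

The following lemma is standard; the argument for $(ii)$ is that of
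\cite[Lemma 1]{m}.

\begin{lem}\label{norm}
Let $W$ be an $\FF_pL$-module and $V$ an $FL$-submodule of
$F\otimes_{\FF_p}W$. Let $g\in L$ be a $p'$-element with $C_V(g)\ne0$.

$(i)$ We have $p|g|\in\om(W\rtimes L)$.

$(ii)$ Suppose that $g$ centralizes a Frobenius subgroup $K\la u\ra$ of $L$
whose kernel $K$ is an abelian $p'$-group and whose complement $\la u\ra$ is a
$p$-group. If $K$ acts nontrivially on $C_V(g)$, then
$p|u||g|\in\om(W\rtimes L)$.
\end{lem}
\begin{pf}
For $h\in L$, put $N_h=1+h+\ldots+h^{|h|-1}$, so that $(w,h)^{|h|}=(N_hw,1)$ in
$W\rtimes L$. If $N_hV\ne0$, then $N_hW\ne0$ and some $(w,h)$ has order $p|h|$.
Since $N_gv=|g|v$ for $v\in C_V(g)$, we obtain $(i)$.

In $(ii)$, choose an eigenvector $v\in C_V(g)$ of $K$ affording a nontrivial
character. The complement permutes the nontrivial characters of $K$
semiregularly, so the vectors $u^iv$, $0\le i<|u|$, are linearly independent.
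Thus $N_{gu}v=N_uN_gv=|g|N_uv\ne0$.
\end{pf}

\section{Fixed vectors in $\SL_n(F)$-modules}

Let $G=\SL_n(F)$. All $G$-modules are rational and finite-dimensional. Write
$\Delta_j(h)$ for the minor in the first $j$ rows and columns of a matrix $h$.
Weights are taken with respect to the diagonal torus and the upper triangular
Borel subgroup, so the fundamental weight $\om_j$ is the restriction of
$\Delta_j$ to the torus. We start with a classical formula.

\begin{lem}\label{coef}
Let $\lambda=\sum a_j\om_j$ be a maximal weight of a $G$-module $V$. There are
$v\in V$ and $f\in V^*$ such that
$$f(hv)=\Delta_1(h)^{a_1}\cdots\Delta_{n-1}(h)^{a_{n-1}}$$
for every $h\in G$ whose minors $\Delta_j(h)$ are all nonzero.
\end{lem}
\begin{pf}
Take $v\ne0$ of weight $\lambda$, and take $f$ with $f(v)=1$ that vanishes on
the other weight spaces. Gaussian elimination gives $h=u_-du_+$, where $u_-$ and
$u_+$ are lower and upper unitriangular and $d$ is diagonal with
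$\om_j(d)=\Delta_j(h)$. The vector $u_+v-v$ is a sum of vectors of weights
greater than $\lambda$, and $u_-v-v$ is a sum of vectors of weights less than
$\lambda$ \cite[27.2]{h}. Hence $u_+v=v$ and $f(u_-v)=1$, which gives
$f(hv)=\lambda(d)$.
\end{pf}

For $2\le b<n$, let $P\in\SL_b(F)$ have entries $1$ in positions $(i,i+1)$,
$i<b$, the entry $(-1)^{b-1}$ in position $(b,1)$, and zeros elsewhere. Given a
$b\times(n-b)$ matrix $E$, define $x,y\in G$ by
$$
x=\begin{pmatrix}I&E\\0&I\end{pmatrix},\qquad
y=\begin{pmatrix}P&0\\E^\top&I\end{pmatrix}.
$$
For square matrices $A$ and $B$ of sizes $b$ and $n-b$, we have
\begin{equation}\label{id}
x\begin{pmatrix}A&0\\0&B\end{pmatrix}y=
\begin{pmatrix}AP+EBE^\top&EB\\BE^\top&B\end{pmatrix}.
\end{equation}

\begin{lem}\label{key}
If $A\in\SL_b(F)$ is diagonal and $n\ge2b-1$, then $g=\diag(A,I_{n-b})$ fixes a
nonzero vector in every nonzero $G$-module.
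\end{lem}
\begin{pf}
We may assume that $b\ge2$ and, after restricting the module, that $n=2b-1$. Let
$E_i$ consist of the first $i$ columns of $I_b$, and take $E=E_{b-1}$. Then
$$
xgy=\begin{pmatrix}AP+\diag(1,\ldots,1,0)&E\\E^\top&I\end{pmatrix}.
$$
We claim that $\Delta_j(xgy)=1$ for all $j$. For $j<b$, the leading $j\times j$
submatrix is upper unitriangular. For $j=b+i$ with $0\le i<b$, we have
$$
\Delta_j(xgy)=\det\begin{pmatrix}AP+EE^\top&E_i\\E_i^\top&I_i\end{pmatrix}
=\det(AP+D),
$$
where $D=EE^\top-E_iE_i^\top$ is diagonal with last entry $0$. Only the cycle
$(1\,2\ldots b)$ and the identity permutation can contribute to the last
determinant, so it equals $\det AP+\det D=1$.

The claim applies to every power of $g$ as well. With $v$ and $f$ as in
Lemma~\ref{coef}, we thus have $f(xg^kyv)=1$ for all $k$. The order of $g$ is
finite and coprime to $p$. The vector $w=\sum_{k=0}^{|g|-1}g^kyv$ is fixed by
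$g$, and it is nonzero because $f(xw)=|g|\ne0$ in $F$.
\end{pf}

\begin{lem}\label{parts}
Let $g\in G$ be semisimple. Suppose that its $n$ eigenvalues split into parts of
sizes $b_1,\ldots,b_l$, each with product $1$, where $b_l=1$ and
$b_i\le1+b_{i+1}+\ldots+b_l$ for $i<l$. Then $g$ fixes a nonzero vector in every
nonzero $G$-module.
\end{lem}
\begin{pf}
If $l=1$, then $g=1$. Otherwise, up to conjugacy, $g=\diag(A,g')$, where $A$ is
diagonal and carries the first part. Since $n\ge2b_1-1$, the fixed space of
$\diag(A,I)$ is nonzero by Lemma~\ref{key}. It is a module for the group
$\SL_{n-b_1}(F)$ in the second block. By induction on $l$, it contains a nonzero
vector fixed by $g'$, and hence by $g$.
\end{pf}

For $n=4$, we use (\ref{id}) with a different $E$.

\begin{lem}\label{four}
Let $V$ be an irreducible $\SL_4(F)$-module of highest weight
$a_1\om_1+a_2\om_2+a_3\om_3$, where $a_1,a_3<p$ and $a_1+a_3$ is even. Then the
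torus $T=\{\diag(t,t^{-1},s,s^{-1})\mid s,t\in F^\times\}$ fixes a nonzero
vector in $V$.
\end{lem}
\begin{pf}
Passing to $V^*$ interchanges $a_1$ and $a_3$ and preserves the dimension of the
fixed space of $T$. So assume that $a_1\ge a_3$. Take $b=2$ and
$E=\left(\begin{smallmatrix}1&1\\0&0\end{smallmatrix}\right)$. For
$h=\diag(t,t^{-1},s,s^{-1})$, the matrix
$$
xhy=\begin{pmatrix}
s+s^{-1}&t&s&s^{-1}\\
-t^{-1}&0&0&0\\
s&0&s&0\\
s^{-1}&0&0&s^{-1}
\end{pmatrix}
$$
has $\Delta_1=s+s^{-1}$, $\Delta_2=1$, and $\Delta_3=s$. Let $v$ and $f$ be as
in Lemma~\ref{coef}, and write $yv=\sum v_{ij}$, where $hv_{ij}=s^it^jv_{ij}$
for all $h\in T$. Then
$$\sum f(xv_{ij})\,s^it^j=(s+s^{-1})^{a_1}s^{a_3}$$
whenever $s^2\ne-1$, so this is an identity of Laurent polynomials. Its constant
term is $f(xv_{00})=\binom{a_1}{(a_1-a_3)/2}$, which is nonzero because $a_1<p$.
Thus $v_{00}\ne0$.
\end{pf}

\section{Proof of the main result}

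We now prove Theorem~\ref{main}.

\medskip
\begin{pf}
Regard $W$ as an $\FF_pL$-module and choose an irreducible $FL$-submodule $V$ of
$F\otimes_{\FF_p}W$. Steinberg's restriction theorem \cite[Theorem 43]{s} states
that every irreducible $FS$-module extends to an irreducible $G$-module of
highest weight $\sum a_j\om_j$ with $0\le a_j<q$. We extend $V$ in this way. A
subgroup of $S$ that meets $Z(S)$ trivially will be identified with its image
in $L$.

$(a)$ Let $n\ge5$ and $L\ne{\rm U}_6(2),{\rm U}_6(3),{\rm U}_8(2)$. By
(\ref{exc}) and Lemma~\ref{gk}, we can define $g\in S$ by
$$
g=\begin{cases}
\diag(g_{n-1},1)&\text{if $n$ is odd},\\
\diag(g_k,g_{k-1},1)&\text{if $n=2k$}.
\end{cases}
$$
As $g$ has eigenvalue $1$, we have $\la g\ra\cap Z(S)=1$. Lemma~\ref{count} with
$c=1$ shows that $p|g|\notin\om(L)$.

The eigenvalues of $g$ split into parts with product $1$. The sizes of the parts
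are $2,\ldots,2,1$ if $n$ is odd. They are $b,2,\ldots,2,1$ if $n=2k$, where
$b\le n/2$ is the odd member of $\{k-1,k\}$. So $C_V(g)\ne0$ by
Lemma~\ref{parts}, and $p|g|\in\om(W\rtimes L)$ by Lemma~\ref{norm}$(i)$.

$(b)$ Let $n=4$ and let $q=p$ be odd. Since $-I\in Z(S)$ acts trivially on $V$,
the sum $a_1+a_3$ is even. By Lemma~\ref{gk}, the element $g_4$ is conjugate in
$G$ to an element of $T$, so $C_V(g_4)\ne0$ by Lemma~\ref{four}. As $g_4$ is
noncentral of prime order $r_4$, Lemmas~\ref{norm}$(i)$ and \ref{count} give
$pr_4\in\om(W\rtimes L)\setminus\om(L)$.

$(c)$ The remaining groups are listed in the table below. In each row, we take
the indicated $g\in S$ and the subgroup $H\le C_S(g)$ that occupies the identity
block of $g$. We also take a Frobenius subgroup $K\la u\ra$ of $H$ and an
element $z$ in the normal closure of $K$ in $H$.
$$
\begin{array}{c|c|c|c|c|c|c|c}
L&g&|g|&H&K\la u\ra&|z|&p|u||g|&p|z||g|\\ \hline
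{\rm L}_4^\ve(2^m)&I_4&1&\SL_4^\ve(2^m)&5:4&r_4&8&2r_4\\
{\rm U}_8(2)&\diag(g_4,I_4)&5&\SU_4(2)&5:4&9&40&90\\
{\rm U}_6(3)&\diag(g_3,I_3)&7&\SU_3(3)&2^2:3&8&63&168\\
{\rm U}_6(2)&\diag(g_4,I_2)&5&\SU_2(2)&3:2&3&20&30
\end{array}
$$
These choices are possible. The group $5:4$ lies in
${\rm Sym}_6\cong{\rm Sp}_4(2)\le\SL_4^\ve(2^m)$. The group $2^2:3$ is generated
by $\diag(1,-1,-1)$ and a cyclic permutation matrix. In the first three rows $H$
is simple, so $z$ may be any element of $H$ of the stated order. We take $z=g_4$
in the first row. In the second and third, we take the element (\ref{orb}) with
$|\theta|=9$, $k=3$ and with $|\theta|=8$, $k=2$, respectively, and append the
inverse of its determinant as a $1\times1$ block. In the last row,
$H\cong{\rm Sym}_3$ and $z$ generates $K$.

The group $\la g\ra\times H$ meets $Z(S)$ trivially. Indeed, $Z(S)=1$ in the
first row, and in the other rows a scalar in this group has order dividing both
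$|g|$ and $q+1$. Also, $C_V(g)\ne0$ by Lemma~\ref{parts}.

If $K$ acts nontrivially on $C_V(g)$, then $p|u||g|\in\om(W\rtimes L)$ by
Lemma~\ref{norm}$(ii)$. Otherwise $z$ acts trivially on the $H$-module $C_V(g)$,
and Lemma~\ref{norm}$(i)$ applied to $gz$ gives $p|z||g|\in\om(W\rtimes L)$.

Neither number lies in $\om(L)$. For $p|u||g|$, this is Lemma~\ref{count} with
$c=|u|$. For $p|z||g|$, it is Lemma~\ref{thirty} in the last row and
Lemma~\ref{count} with $c=1$ in the others. Here we use that $e(5)=4$ and
$e(9)=3$ for $Q=-2$, while $e(7)=3$ and $e(8)=2$ for $Q=-3$. The theorem
follows.
\end{pf}

\end{document}
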